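\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{{\bf x}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{Multi-agent optimal control with distance constraints on the line:\\ short proofs of saturation and of the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
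We give short proofs of the theorems of Cesaroni and Cirant on the time periodic optimal control of $N$ aggregating agents on the line, kept at distance at least $1/N$ from each other. In terms of quantile functions, the $N$-agent problem and its mean-field limit are restrictions of one functional on a Hilbert space, and the constraint says that a certain function is nondecreasing. The bound on the support, the saturation of the constraint and the recovery sequence for $\Gamma$-convergence are then obtained by truncating this function, by taking its mean, and by averaging it over $N$ cells. No optimality conditions and no regularization are used for these results.

\medskip\noindent
{\footnotesize\textbf{AMS Subject Classification.} 49J45, 49Q20, 82C22.}
\end{abstract}

\tableofcontents

\section{Introduction}

The optimal control of a large group of identical agents is often studied through a limit problem, posed for their density. For deterministic agents this approximation is justified by $\Gamma$-convergence, see \cite{flos,clos}. If the agents have a size and cannot overlap, the limit density is expected to satisfy an upper bound, as in models of congested crowds \cite{mrsv}. The difficulty is then to approximate an admissible flow of densities by agents which keep their distances at all times.

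Cesaroni and Cirant \cite{cc} solved this problem in dimension one, for a model with aggregation whose continuous version they had studied in \cite{ccbrake}. They also described the optimal trajectories. The purpose of this paper is to give simpler proofs of their three main results, Theorems 1.1--1.3 of \cite{cc}, which we restate below with the same numbers.

Fix $T>0$ and let $I=[-T/2,T/2]$. The cost of a trajectory $\bx=(x^1,\dots,x^N)$ is
\[
J_T^N(\bx)=\int_I\Big(\frac1{2N}\sum_i|\dot x^i_t|^2+\frac1N\sum_i W(x^i_t)-\frac1{N^2}\sum_{i\ne j}K(|x^i_t-x^j_t|)\Big)dt,
\]
and it is minimized over one of the sets
\begin{align*}
\cK_T^N&=\big\{\bx\in W^{1,2}_{\rm loc}(\R;\R^N):\ \bx\text{ is $T$-periodic},\ x^{i+1}_t-x^i_t\ge\tfrac1N\ \ \forall i,t\big\},\\
\cK_T^{N,S}&=\big\{\bx\in\cK_T^N:\ x^i_{T/4+t}=x^i_{T/4-t},\ \ x^{N+1-i}_t=-x^i_{-t}\ \ \forall i,t\big\}.
\end{align*}
Throughout the paper the kernel and the potential satisfy
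\begin{equation}\label{assK}
K:(0,\infty)\to[0,\infty)\ \text{ is nonincreasing and differentiable},\qquad \int_0^1K(r)\,dr<\infty,
\end{equation}
\begin{equation}\label{assW}
\begin{cases}
W\in C^1(\R),\quad W\ge0,\quad C_W^{-1}x^2-C_W\le W(x)\le C_Wx^2+C_W,\\
xW'(x)>0\quad\text{for }|x|>R_0,
\end{cases}
\end{equation}
for some $C_W,R_0>0$. In \cite{cc} the kernel is also positive definite and vanishes at infinity, which we do not need. The evenness of $W$, assumed there as well, enters only in Section \ref{secbrake}. We set $K(0):=0$, which amounts to leaving out self-interactions.

The first result concerns existence and confinement of minimizers.

\begin{theorem}\label{thm1} Assume \eqref{assK} and \eqref{assW}.
\begin{enumerate}
\item $J_T^N$ attains its minimum on $\cK_T^N$. Every minimizer is constant in time, and its value minimizes $\frac1N\sum_iW(y^i)-\frac1{N^2}\sum_{i\neq j}K(|y^i-y^j|)$ among all ${\bf y}\in\R^N$ with $|y^i-y^j|\ge1/N$ for $i\ne j$.
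\item $J_T^N$ attains its minimum on $\cK_T^{N,S}$.
\item Every minimizer of either problem satisfies $|x^i_t|\le R_0+1$ for all $i$ and $t$.
\end{enumerate}
\end{theorem}

The second says that the agents move as a rigid block when the attraction dominates the external force, in the sense that
\begin{equation}\label{strong}
\kappa:=\inf_{0<r\le2R_0+2}|K'(r)|\ >\ L:=\max_{|x|\le R_0+1}|W'(x)|.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{assK}, \eqref{assW} and \eqref{strong}. Every minimizer of $J^N_T$ on $\cK_T^N$ or on $\cK_T^{N,S}$ satisfies $x^{i+1}_t=x^i_t+1/N$ for all $i<N$ and all $t$.
\end{theorem}

The proof in \cite{cc} derives differential inequalities for barycenters of groups of agents, and combines a maximum principle with an induction on the groups and some algebraic identities. We replace it by one comparison: packing the agents around their barycenter lowers the cost.

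We turn to the limit $N\to\infty$. Let $(\cP_p(\R),d_p)$ be the $p$-Wasserstein space. We denote by $\cK_T$ the set of pairs $(m,w)$ such that $m\in C(\R;\cP_2(\R))$ is $T$-periodic, each $m(t)$ has a density $m(t,\cdot)\le1$, and
\[
w=vm,\qquad \int_a^b\!\!\int_\R v^2m\,dx\,dt<\infty\quad\forall a<b,\qquad \partial_tm+\partial_xw=0\ \text{ in distributions.}
\]
We identify absolutely continuous measures with their densities. The subset $\cK_T^S$ is defined by $m(T/4+t)=m(T/4-t)$ and $m(-t,x)=m(t,-x)$. The limit cost is
\[
J_T(m,w)=\int_I\Big(\int_\R\big(\tfrac12v^2+W\big)m\,dx-\iint_{\R^2}K(|x-y|)\,m(t,x)m(t,y)\,dx\,dy\Big)dt
\]
on $\cK_T$, and $+\infty$ elsewhere. The empirical measure and momentum of $\bx$ are
\[
m^N_\bx(t)=\frac1N\sum_i\delta_{x^i_t},\qquad w^N_\bx=\frac1N\sum_i\dot x^i_t\,\delta_{x^i_t}(dx)\,dt .
\]
Our sign in the continuity equation is the one satisfied by this pair. The opposite sign, written in \cite{cc}, corresponds to changing $w$ into $-w$, which does not affect $J_T$. Narrow convergence of momenta is tested against $C_b(I\times\R)$.

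\begin{theorem}\label{thm3}
Assume \eqref{assK} and \eqref{assW}. Then $J_T^N|_{\cK^N_T}$ $\Gamma$-converges to $J_T|_{\cK_T}$, in the following sense.
\begin{enumerate}
\item Let $\bx^N\in\cK_T^N$ be such that $m^N_{\bx^N}(t)\to m(t)$ narrowly for every $t$, and $w^N_{\bx^N}\to w$ narrowly. Then each $m(t)$ has a density bounded by $1$, and
\[\liminf_NJ_T^N(\bx^N)\ge J_T(m,w).\]
In particular $(m,w)\in\cK_T$ if the left-hand side is finite.
\item For every $(m,w)\in\cK_T$ there are $\bx^N\in\cK_T^N$ such that $m^N_{\bx^N}\to m$ in $C(I;\cP_2(\R))$, $w^N_{\bx^N}\to w$ narrowly, and $J^N_T(\bx^N)\to J_T(m,w)$.
\end{enumerate}
The same statements hold with $\cK_T^{N,S}$ and $\cK_T^S$ in place of $\cK_T^N$ and $\cK_T$.
\end{theorem}

For (ii), the argument of \cite{cc} mollifies $(m,w)$, constructs the flow of the regularized velocity, cuts off the tails, and ends with a diagonal choice of parameters. Here the trajectories are explicit: at each time we cut $m(t)$ into $N$ consecutive pieces of mass $1/N$ and put an agent at the barycenter of each piece. The remaining assertions of Theorem \ref{thm3}, and the existence of minimizers, come from a single compactness lemma.

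Since our arguments treat $N=\infty$ together with finite $N$, they also show that under \eqref{strong} \emph{every} minimizer of $J_T$ is the indicator function of a moving unit interval. In \cite[Corollary 5.1]{cc} this is obtained for the limits of $N$-agent minimizers. See Corollary \ref{brake}.

The tools we use are known. Quantile functions are a standard way to describe one-dimensional continuity equations, see for instance \cite{ns}. They were used to pass from non-overlapping particles to a density constraint by Kim, Mellet and Wu \cite{kmw} for gradient flows, and by Perrin \cite{perrin} for the constrained Euler equations. These two papers have the setting closest to ours. Subtracting the minimal spacing is the classical compression map for hard rods, see \cite{gnp} and the references there to Lebowitz--Percus and Rost. Lagrangian formulations of multi-agent control, and their $\Gamma$-convergence, are developed in \cite{clos}. Recovery sequences are built from quantiles of regularized curves in \cite{dpr}, for transport with nonlinear mobility, and from cell averages of the quantile function by McSwiggen and Serfaty \cite{ms}, for a static hypersingular energy. The idea of truncating in Theorem \ref{thm1} (iii) is that of \cite{cc}. What we add is the barycenter comparison, and the observation that these tools reduce the rest of the proofs to elementary Hilbert space arguments. No result of the papers just cited is used below.

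\section{Preliminary results}

\subsection{One functional for all values of $N$}

Let $\|\cdot\|$ be the norm of $L^2=L^2(0,1)$. Let $\cH$ be the Hilbert space of $T$-periodic curves $X\in W^{1,2}_{\rm loc}(\R;L^2)$, with squared norm $\int_I(\|X_t\|^2+\|\dot X_t\|^2)\,dt$. Recall that $\cH$ embeds continuously in $C(I;L^2)$, and that each $X\in\cH$ has a representative which is absolutely continuous in $t$ for a.e.\ $s\in(0,1)$.

For $N\in\N$, divide $(0,1)$ into $N$ \emph{cells} of length $1/N$, and let $P_N$ be the orthogonal projection of $L^2$ which replaces a function by its mean on each cell. Let $P_\infty$ be the identity. For $N\in\N\cup\{\infty\}$ put
\[
\sigma(s)=s-\tfrac12,\qquad\sigma_N=P_N\sigma,\qquad \cC_N=\{Z\in L^2:\ Z\text{ is nondecreasing},\ P_NZ=Z\}.
\]
The sets $\cC_N\subset\cC_\infty$ are closed and convex, and we always use nondecreasing representatives of their elements. Note that $|\sigma_N|\le\frac12$, that $\sigma_N\to\sigma$ uniformly, and that $\sigma_N$ increases by $1/N$ from one cell to the next. The admissible curves are
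\[
\cA_N=\{X\in\cH:\ X_t-\sigma_N\in\cC_N\ \ \forall t\}.
\]
We denote by $\cA_N^S$ the subset where, for all $t$ and a.e.\ $s$,
\begin{equation}\label{sym}
X_{T/4+t}(s)=X_{T/4-t}(s),\qquad X_{-t}(s)=-X_t(1-s).
\end{equation}
The constant curve $\sigma_N$ belongs to $\cA_N^S$, so $X$ satisfies \eqref{sym} if and only if $X-\sigma_N$ does.

The functional does not depend on $N$:
\begin{gather*}
E(X)=\int_I\Big(\frac12\|\dot X_t\|^2+\cW(X_t)\Big)dt,\qquad \cW(X_t)=\int_0^1W(X_t(s))\,ds-\cI(X_t),\\
\cI(X_t)=\int_0^1\!\!\int_0^1K(|X_t(s)-X_t(r)|)\,ds\,dr .
\end{gather*}
We associate with $X$ the measures $m_X(t)$ and $w_X$ given by
\[
m_X(t)=(X_t)_\#ds,\qquad\int\phi\,dw_X=\iint\phi(t,X_t(s))\,\dot X_t(s)\,ds\,dt .
\]
Using $(X_t,Y_\tau)_\#ds$ as a transport plan gives
\begin{equation}\label{coupling}
d_p(m_X(t),m_Y(\tau))\le\|X_t-Y_\tau\|_{L^p},\qquad 1\le p\le2.
\end{equation}

For finite $N$ we identify $\bx$ with the curve $X$ such that $X_t=x^i_t$ on the $i$-th cell. Directly from the definitions, $\cK_T^N$ and $\cK_T^{N,S}$ become $\cA_N$ and $\cA_N^S$, and
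\begin{equation}\label{discrete}
J_T^N(\bx)=E(X),\qquad m^N_\bx=m_X,\qquad w^N_\bx=w_X .
\end{equation}

\subsection{The continuous problem}

Let $m$ be a probability density on $\R$, with distribution function $F$. Its quantile function $X(s)=\inf\{x:F(x)\ge s\}$ is, up to null sets, the only nondecreasing function on $(0,1)$ with $X_\#ds=m$ (see \cite[Chapter 2]{s}). It satisfies
\begin{equation}\label{quantile}
X(s)\le x\iff s\le F(x),\qquad\qquad F(X(s))=s .
\end{equation}
The next lemma is the counterpart of \eqref{discrete} for $N=\infty$. It is of a familiar kind (compare \cite{ns,kmw}), and we include a direct proof.

\begin{lemma}\label{lagr}
The map $X\mapsto(m_X,w_X)$ is a bijection from $\cA_\infty$ onto $\cK_T$, and from $\cA^S_\infty$ onto $\cK_T^S$. Moreover $J_T(m_X,w_X)=E(X)$.
\end{lemma}

\begin{proof}
Let $X\in\cA_\infty$. Since $|X_t(s)-X_t(r)|\ge|s-r|$, the measure $m_X(t)$ gives mass at most $\ell$ to any interval of length $\ell$. So it has a density bounded by $1$, and $X_t$ is its quantile function. In particular the map is injective. Continuity of $m_X$ follows from \eqref{coupling}, and the continuity equation from integrating $\frac d{dt}\phi(t,X_t(s))$ in $t$ and $s$, for $\phi\in C_c^\infty(\R^2)$.

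Let $F(t,\cdot)$ be the distribution function of $m_X(t)$ and, for a Borel representative of $\dot X$, let $v(t,x)=\dot X_t(F(t,x))$. By \eqref{quantile}, $v(t,X_t(s))=\dot X_t(s)$. The substitution $x=X_t(s)$ then gives $w_X=vm_X$, $(m_X,w_X)\in\cK_T$ and $J_T(m_X,w_X)=E(X)$. The two notions of symmetry agree, because the reflection of $m_X(t)$ has quantile function $-X_t(1-\cdot)$.

It remains to prove surjectivity. Let $(m,w)\in\cK_T$, with $w=vm$, and let $F(t,\cdot)$ and $X_t\in L^2$ be the distribution and quantile functions of $m(t)$. The function $F$ is continuous, and $1$-Lipschitz in $x$. So \eqref{quantile} gives $s-r\le X_t(s)-X_t(r)$ for $r<s$, that is, $X_t-\sigma\in\cC_\infty$. Put $V_t(s)=v(t,X_t(s))$, so that $\int_a^b\|V_t\|^2dt=\int_a^b\int v^2m<\infty$. We show that $\dot X=V$.

By Cauchy--Schwarz, $w\in L^1((a,b)\times\R)$ for all $a<b$. Hence, after a cut-off in $x$, we may test the continuity equation with $\int_x^\infty\phi(t,y)\,dy$, where $\phi\in C_c^\infty(\R^2)$. This gives $\partial_tF=-w$ in distributions. Thus, for a.e.\ $x$, $F(\cdot,x)$ is locally absolutely continuous with derivative $-w(\cdot,x)$. By \eqref{quantile},
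\[
X_b(s)-X_a(s)=\int_\R\big(\chi_{\{s\le F(a,x)\}}-\chi_{\{s\le F(b,x)\}}\big)\,dx .
\]
Multiply by $g\in C([0,1])$ and integrate in $s$. If $G$ is a primitive of $g$, Fubini's theorem, the chain rule and the substitution $x=X_t(s)$ give
\[
\int_0^1g\,(X_b-X_a)\,ds=\int_\R\big[G(F(a,x))-G(F(b,x))\big]dx=\int_a^b\!\!\int_\R g(F)\,vm\,dx\,dt=\int_a^b\!\!\int_0^1g\,V_t\,ds\,dt .
\]
Therefore $X_b-X_a=\int_a^bV_t\,dt$ in $L^2$. So $X\in\cA_\infty$, $m_X=m$ and $w_X=vm=w$.
\end{proof}

\subsection{Compactness and semicontinuity}

Let $X=\sigma_N+Z\in\cA_N$, with $N\le\infty$. Both summands are nondecreasing in $s$, so
\begin{equation}\label{split}
|X_t(s)-X_t(r)|=|\sigma_N(s)-\sigma_N(r)|+|Z_t(s)-Z_t(r)| .
\end{equation}
If $N<\infty$ and $s,r$ lie in the same cell, all three terms vanish. In every other case
\begin{equation}\label{far}
|\sigma_N(s)-\sigma_N(r)|\ge\tfrac12|s-r|,
\end{equation}
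since points in cells $i\ne j$ satisfy $|s-r|\le(|i-j|+1)/N\le2|i-j|/N$. Recalling that $K(0)=0$, we get in all cases
\begin{equation}\label{dom}
0\le K(|X_t(s)-X_t(r)|)\le K(\tfrac12|s-r|),\qquad C_K:=\int_0^1\!\!\int_0^1K(\tfrac12|s-r|)\,ds\,dr<\infty .
\end{equation}

\begin{lemma}\label{compact}
Let $X^k\in\cA_{N_k}$, where either $N_k=N$ for all $k$, or $N_k\to N=\infty$.
\begin{enumerate}
\item If $\sup_kE(X^k)<\infty$, then a subsequence converges weakly in $\cH$.
\item If $X^k\rightharpoonup X$ weakly in $\cH$, then $X\in\cA_N$, and $X$ satisfies \eqref{sym} if all the $X^k$ do. For every $t$, $X^k_t\to X_t$ a.e., and so $m_{X^k}(t)\to m_X(t)$ narrowly. Moreover $w_{X^k}\to w_X$ narrowly and $E(X)\le\liminf_kE(X^k)$.
\item If $X^k\to X$ strongly in $\cH$, then $E(X^k)\to E(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{assW} and \eqref{dom}, $E(X^k)\ge\int_I\big(\frac12\|\dot X^k_t\|^2+C_W^{-1}\|X^k_t\|^2\big)dt-T(C_W+C_K)$.

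(ii) Fix $t$. The functions $Z^k_t=X^k_t-\sigma_{N_k}\in\cC_N$ converge weakly in $L^2$ to $Z_t=X_t-\sigma_N$, so $Z_t\in\cC_N$. The linear conditions \eqref{sym} pass to the limit as well. By monotonicity, for small $h>0$,
\[
\frac1h\int_{s-h}^sZ^k_t(r)\,dr\le Z^k_t(s)\le\frac1h\int_s^{s+h}Z^k_t(r)\,dr .
\]
Letting $k\to\infty$ and then $h\to0$, we see that $Z^k_t(s)\to Z_t(s)$ at each continuity point of $Z_t$. Hence $X^k_t\to X_t$ a.e.

For $\phi\in C_b(I\times\R)$ we now have $\phi(t,X^k)\to\phi(t,X)$ strongly, and $\dot X^k\rightharpoonup\dot X$ weakly, in $L^2(I\times(0,1))$. This gives $w_{X^k}\to w_X$.

Next, $K(|X^k_t(s)-X^k_t(r)|)\to K(|X_t(s)-X_t(r)|)$ for a.e.\ $(s,r)$. Indeed, if $N<\infty$ and $s,r$ share a cell, all these terms are zero. Otherwise $X_t(s)\neq X_t(r)$ by \eqref{split} and \eqref{far}, and $K$ is continuous on $(0,\infty)$. By \eqref{dom} and dominated convergence, $\int_I\cI(X^k_t)\,dt\to\int_I\cI(X_t)\,dt$. The kinetic term is weakly lower semicontinuous, and Fatou's lemma applies to the term containing $W$.

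(iii) The interaction term converges by the above, and the kinetic term by assumption. The term containing $W$ converges because $W$ is continuous with at most quadratic growth and $X^k\to X$ in $L^2(I\times(0,1))$.
\end{proof}

\section{Periodic minimizers}

In this section $N\in\N\cup\{\infty\}$ is fixed, and a \emph{minimizer} is a minimizer of $E$ on $\cA_N$ or on $\cA_N^S$. By \eqref{discrete}, the three propositions below give Theorems \ref{thm1} and \ref{thm2} when $N$ is finite. For item (i) of Theorem \ref{thm1}, note that any configuration $\bf y$ can be ordered without changing its cost.

\begin{proposition}\label{exist}
$E$ attains its minimum on $\cA_N$ and on $\cA_N^S$. Every minimizer on $\cA_N$ is constant in time, and its value minimizes $\cW$ on $\sigma_N+\cC_N$.
\end{proposition}

\begin{proof}
Both sets contain $\sigma_N$, and Lemma \ref{compact} applied to a minimizing sequence gives existence. Let $\lambda=\inf_{\sigma_N+\cC_N}\cW\ge-C_K$. Comparing a minimizer $X$ on $\cA_N$ with constant curves, we get
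\[
T\lambda\ge E(X)\ge\frac12\int_I\|\dot X_t\|^2dt+T\lambda .
\]
So $\dot X=0$ and $\cW(X_0)=\lambda$.
\end{proof}

\begin{remark}
Items (i) and (ii) of Theorem 1.1 in \cite{cc} are written in the notation of $\R^d$, although the admissible agents are ordered. They remain true in $\R^d$ if the ordering is dropped and one asks $|x^i_t-x^j_t|\ge1/N$. For fixed $N$ the interaction is then at most $K(1/N)$ and is continuous under uniform convergence, so the direct method applies. The comparison with constant curves is unchanged.
\end{remark}

\subsection{A bound on the support}

\begin{proposition}\label{support}
Every minimizer $X=\sigma_N+Z$ satisfies $|Z_t|\le\rho:=R_0+\frac12$, and hence $|X_t|\le R_0+1$, for all $t$.
\end{proposition}

\begin{proof}
Let $\theta(z)=\max\{-\rho,\min\{z,\rho\}\}$ and $Y=\sigma_N+\theta(Z)$. As $\theta$ is nondecreasing, odd and $1$-Lipschitz, $Y$ is admissible for the same problem as $X$, and $|\dot Y|\le|\dot X|$. By \eqref{split}, distances do not increase in passing from $X$ to $Y$, and by \eqref{far} nonzero distances remain nonzero. So $\cI(Y_t)\ge\cI(X_t)$.

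Where $Z>\rho$ we have $X>Y\ge R_0$, and where $Z<-\rho$ we have $X<Y\le-R_0$. In both cases $W(Y)<W(X)$ by \eqref{assW}, while $Y=X$ elsewhere. Minimality forces $|Z|\le\rho$ a.e. This extends to every $t$, because $t\mapsto Z_t$ is continuous in $L^2$.
\end{proof}

\subsection{Saturation of the constraint}

\begin{proposition}\label{rigid}
Under \eqref{strong}, every minimizer has the form $X_t=\sigma_N+b_t$ with $b_t\in[-\rho,\rho]$.
\end{proposition}

\begin{proof}
Write $X=\sigma_N+Z$, and set
\[
b_t=\int_0^1Z_t(s)\,ds,\qquad Y_t=\sigma_N+b_t,\qquad D_t=\int_0^1\!\!\int_0^1|Z_t(s)-Z_t(r)|\,ds\,dr .
\]
If $Z$ satisfies \eqref{sym}, so does $b$. Thus $Y$ is admissible for the same problem as $X$. By Jensen's inequality $\|\dot Y_t\|\le\|\dot X_t\|$. By Proposition \ref{support}, $|b_t|\le\rho$ and $|X|,|Y|\le R_0+1$. Therefore
\[
\int_0^1\big(W(Y_t)-W(X_t)\big)ds\le L\int_0^1|Z_t(s)-b_t|\,ds\le L\,D_t .
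\]
By \eqref{split}, the distance $|X_t(s)-X_t(r)|\le2R_0+2$ exceeds $|Y_t(s)-Y_t(r)|$ by exactly $|Z_t(s)-Z_t(r)|$. These two distances are both zero or both positive, so the mean value theorem gives
\[
\cI(Y_t)-\cI(X_t)\ge\kappa\,D_t .
\]
Adding up, $E(Y)\le E(X)-(\kappa-L)\int_ID_t\,dt$. Since $\kappa>L$ and $D$ is continuous and nonnegative, $D\equiv0$. That is, $Z_t=b_t$ for all $t$.
\end{proof}

\section{$\Gamma$-convergence and limits of minimizers}

\begin{proof}[Proof of Theorem \ref{thm3}]
We treat the problems with and without symmetry together.

\smallskip
$\bullet$ \emph{The lower bound.} An open interval of length $\ell$ contains at most $N\ell+1$ agents, so $m(t)$ gives it mass at most $\ell$. This proves the bound on the density.

Suppose that $\liminf_NJ_T^N(\bx^N)<\infty$, as there is nothing more to prove otherwise. Let $X^N\in\cA_N$ correspond to $\bx^N$. By Lemma \ref{compact}, along a subsequence realizing the lower limit, $X^N$ converges weakly to some $X\in\cA_\infty$, which lies in $\cA^S_\infty$ in the symmetric case. The same lemma identifies $(m,w)$ with $(m_X,w_X)$. By Lemma \ref{lagr} this pair is admissible, and
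\[
J_T(m,w)=E(X)\le\liminf_NE(X^N)=\liminf_NJ_T^N(\bx^N).
\]

$\bullet$ \emph{The recovery sequence.} By Lemma \ref{lagr}, $(m,w)=(m_X,w_X)$ for some $X=\sigma+Z\in\cA_\infty$. Define
\[
X^N_t=P_NX_t=\sigma_N+P_NZ_t,\qquad\text{that is,}\qquad x^i_t=N\int_{(i-1)/N}^{i/N}X_t(s)\,ds .
\]
Cell averages of a nondecreasing function are nondecreasing, so $X^N\in\cA_N$. Since $P_N$ commutes with the reflection $s\mapsto1-s$, the conditions \eqref{sym} are preserved.

The projections $P_N$ have norm $1$ and converge strongly to the identity of $L^2$. As $\dot X^N_t=P_N\dot X_t$, dominated convergence in $t$ shows that $X^N\to X$ strongly in $\cH$, hence also in $C(I;L^2)$. By \eqref{coupling}, $m_{X^N}\to m$ in $C(I;\cP_2(\R))$. By Lemma \ref{compact}, $w_{X^N}\to w$ narrowly and $E(X^N)\to E(X)=J_T(m,w)$.
\end{proof}

We also recover the compactness and convergence results of \cite[Proposition 4.6 and Theorem 4.7]{cc}.

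\begin{corollary}
Let $\bx^N\in\cK_T^N$ have bounded costs. Then every subsequence has a further subsequence along which $m^N_{\bx^N}\to m$ in $C(I;\cP_p(\R))$ for $1\le p<2$, and $w^N_{\bx^N}\to w$ narrowly, for some $(m,w)\in\cK_T$. If the $\bx^N$ are minimizers, then their costs are bounded, one may take $p=2$, and $(m,w)$ minimizes $J_T$ on $\cK_T$. The same holds with the symmetry constraints.
\end{corollary}

\begin{proof}
Extract $X^N\rightharpoonup X$ by Lemma \ref{compact}, and let $(m,w)=(m_X,w_X)$. For each $t$, $X^N_t$ is bounded in $L^2$ and converges a.e., so it converges in $L^p$ for $p<2$. The convergence is uniform in $t$, since $\|X^N_t-X^N_\tau\|\le C|t-\tau|^{1/2}$. Now apply \eqref{coupling}.

For minimizers, $E(X^N)\le E(\sigma_N)\le T\max_{[-1/2,1/2]}W$, and the bound $|X^N|\le R_0+1$ allows $p=2$. For any admissible $(m',w')$, the two parts of Theorem \ref{thm3} give, along the subsequence, $J_T(m,w)\le\liminf_N\min J^N_T\le J_T(m',w')$.
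\end{proof}

\section{Brake orbits in the mean-field problem}\label{secbrake}

We conclude by reading Propositions \ref{exist} and \ref{rigid} for $N=\infty$. Let $\overline W(b)=\int_{b-1/2}^{b+1/2}W(x)\,dx$. The following contains \cite[Corollary 5.1]{cc}, whose function $a_T$ is $b-\frac12$ and whose proof also relies on \eqref{strong}.

\begin{corollary}\label{brake}
Assume \eqref{assK}, \eqref{assW}, \eqref{strong}, and that $W$ is even. Then $J_T$ attains its minimum on $\cK_T^S$, and the minimizers are exactly the pairs
\[
m(t)=\chi_{(b_t-1/2,\;b_t+1/2)},\qquad w(t)=\dot b_t\,m(t),
\]
where $b$ minimizes $\int_I\big(\frac12\dot b_t^2+\overline W(b_t)\big)dt$ among odd $T$-periodic $W^{1,2}_{\rm loc}$ curves with $b_{T/4+t}=b_{T/4-t}$. Every such $b$ is of class $C^2$ and satisfies
\[
|b_t|\le R_0+\tfrac12,\qquad \ddot b=\overline W'(b),\qquad b_0=b_{T/2}=0,\qquad\dot b_{\pm T/4}=0 .
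\]
If $W$ vanishes on an interval of length $1$, then $\overline W(b_{\pm T/4})\le C/T$ for $T\ge4$, with $C$ independent of $T$.
\end{corollary}

\begin{proof}
Minimizers of $E$ on $\cA_\infty^S$ exist and have the form $\sigma+b$ with $|b|\le R_0+\frac12$. Since
\[
E(\sigma+b)=\int_I\Big(\frac12\dot b_t^2+\overline W(b_t)\Big)dt-T\,\cI(\sigma),
\]
Lemma \ref{lagr} gives the stated characterization.

An admissible $b$ is obtained by reflections from an arbitrary $W^{1,2}$ function on $[0,T/4]$ with $b_0=0$. As $\overline W$ is even, the action on $I$ is four times the action on $[0,T/4]$. So a minimizer solves $\ddot b=\overline W'(b)$ on $[0,T/4]$, with the natural boundary condition $\dot b_{T/4}=0$. The reflected curve is then $C^1$ and solves the same equation on each quarter period, so it is $C^2$.

Finally, conservation of energy gives $\overline W(b_t)=\overline W(b_{T/4})+\frac12\dot b_t^2$. If $\overline W(c)=0$ and $T\ge4$, comparison with $t\mapsto c\min\{t,1\}$ on $[0,T/4]$ yields
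\[
\frac T4\,\overline W(b_{\pm T/4})\le\int_0^{T/4}\Big(\frac12\dot b_t^2+\overline W(b_t)\Big)dt\le\frac{c^2}2+\int_0^1\overline W(ct)\,dt .\qedhere
\]
\end{proof}

\end{document}
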